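\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{{\em Cardea}: a Heat Bath Engine with Constant Cost per Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dedicated spin-glass computers, from {\em Ianus} onward, spend a $b$-bit random number and of order $b$ logic gates on each Heat Bath update. We describe {\em Cardea}, a fixed-latency engine whose number of gates per update does not depend on the precision. For a single lattice, it performs $n$ independent updates with $O(n)$ gates and total error $2^{-n^{1/17}}$. The best earlier sampling circuits known to us need a number of gates per sample that grows with the precision. For $R$ replicas, it uses $O(R+b)$ gates and $kb+O(\log R+\log^2 b)$ random bits per site, and any $k$ replicas evolve exactly as independent $b$-bit Heat Bath chains. These costs are of optimal order. With $k=4$, two-replica estimators keep their exact means and covariances, and an explicit circuit for $1024$ replicas needs $89$ gates and $3/16$ of a random bit per update, against $306$ gates and $32$ bits for the direct design. All results are proofs or gate counts. No device has been built or timed.
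\end{abstract}

\end{frontmatter}

\section{Introduction}

Spin glasses have motivated a long line of special-purpose computers. Their variables are single bits and their update rule is a small Boolean function, so the speed of a machine is set by how many copies of the rule fit on a chip.

The {\em Ianus} proposal \cite{ianus} showed what limits this number. For a board of $16$ FPGAs it estimated $1.3$ ps per spin with the Demon algorithm, which needs no random numbers. For the Heat Bath algorithm it estimated $2.5$ ps, with $128$ engines per chip and a $32$-bit generator in each engine. Its stated goal was to go below $1$ ps.

Later machines kept this engine and used larger chips. Janus \cite{janus} holds about $1000$ engines per FPGA. Janus II \cite{janus2} was designed for about $2000$, or $2.5$ ps per spin on one chip. A recent machine with $18$ FPGAs reaches $10^{12}$ updates per second on general sparse graphs \cite{pbits}. All of them draw one random number per update, and this remains a major cost on both FPGAs and GPUs \cite{janus2,micsa}. Meanwhile the workload has moved toward many replicas of each sample: $256$ were used in \cite{aging}, with a large gain in accuracy.

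Here we redesign the engine. We call the result {\em Cardea}, after the Roman goddess of hinges. It has two aims: i) a number of gates per update that is independent of the precision, and ii) when many replicas are simulated, a number of random bits per update that tends to zero while the dynamics stays the same.

Section 2 reviews earlier ways of saving random numbers. Section 3 fixes the model and proves lower bounds. The main results are stated in Section 4 and proved in Section 5. Section 6 counts the gates of two concrete engines, and Section 7 concludes.

\section{Advantages and disadvantages of saving random numbers}

Earlier methods fall into five groups.

\begin{itemize}
\item {\em Changing the dynamics.} Microcanonical simulated annealing \cite{micsa}, a descendant of the Demon algorithm, needs random numbers only at exponentially spaced times. It is a different process, whose agreement with the canonical dynamics, after a rescaling of time, is established numerically.

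\item {\em Sharing numbers among replicas.} This is nearly free, but it couples the replicas: two that meet never separate \cite{isakov}. Shuffled tables \cite{ito} and permutation updates \cite{neal} weaken the coupling without making the histories independent.

\item {\em Sampling in variable time.} One can read a random number only until the comparison is decided \cite{knuthyao,pierre}, or generate only the positions of rare events \cite{fmm,watanabe}. These methods work well in software. Their running time is random, and they still consume at least the entropy of the history, a positive amount per update.

\item {\em Sampling in batches.} Champion, shelat and Ullman \cite{csu} give a circuit that produces $n$ independent coins of arbitrary bias, within total variation distance $2^{-\lambda}$, with $O(\log(\lambda+\log n))$ gates per coin. This is the best bound we know of for that problem.

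\item {\em Limiting the independence.} The values of a random polynomial are $k$-wise independent \cite{joffe}, and limited independence is enough to preserve variances \cite{chor}. The seed is short, but each sample still needs its own $b$-bit word and comparison, hence of order $b$ gates.
\end{itemize}

The last two groups are the closest to our work. In both settings we reduce the cost per sample to a constant.

\section{Heat Bath simulations of spin-glass systems}

Consider the three-dimensional Edwards--Anderson model, with spins $\sigma_i=\pm1$, couplings $J_{ij}=\pm1$ and energy $-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j$. For a site $i$, let $\nu\in\{0,\dots,6\}$ be the number of neighbors with $J_{ij}\sigma_j=1$, and put
\begin{equation}
e=|\nu-3|,\qquad p_e=\frac{1}{1+\exp(4e/T)} .
\end{equation}
Write $[\,\cdot\,]$ for the indicator of a condition. Draw $u$ uniformly in $[0,1)$ and define four {\em flags} $C_e=[u<p_e]$, $e=0,\dots,3$. The Heat Bath rule is
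\begin{equation}\label{rule}
[\sigma_i^{\rm new}=1]=[\nu\ge4]\oplus C_{|\nu-3|} .
\end{equation}
The flag vector takes five values and does not depend on the spins. We call this the {\em ideal} chain. Hardware runs the {\em $b$-bit} chain, in which
\begin{equation}\label{flags}
C_e=[U<t_e],\qquad t_e=\lfloor 2^bp_e\rfloor,\qquad U\ \mbox{uniform on }\{0,\dots,2^b-1\}.
\end{equation}
We assume $b\ge2$. Logarithms are to base $2$.

A {\em circuit} is an acyclic network of two-input Boolean gates, so its latency is fixed. Negations, constants and fan-out are free. Some inputs are independent fair bits, renewed at every clock cycle. An {\em engine} with $n$ {\em lanes} is a circuit that performs $n$ updates, and its {\em source} is the part that produces the flags.

Given the flags, rule (\ref{rule}) costs $35$ gates per lane. Six gates form the products $J_{ij}\sigma_j$. Three full adders and a half adder ($17$ gates) give $\nu=4\nu_2+2\nu_1+\nu_0$. The low and high bits of $e$ are $\neg\nu_0$ and $\neg\nu_1\oplus(\nu_2\wedge\neg\nu_0)$, which takes two gates. Selecting $C_e$ takes nine, and the final sum one. Thus only the source depends on the precision.

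The {\em direct} source evaluates (\ref{flags}) separately in each lane. If one demands both full independence and zero error, its cost cannot be improved by more than a constant factor.

\medskip\noindent{\bf Proposition 1.} {\em Suppose that $t_e$ is odd for some $e\ge1$, and let $2\le k\le n$. Consider an engine with $n$ lanes in which, for all values of the spins and couplings, any $k$ lanes perform independent $b$-bit updates. It needs at least $\max\{kb,\log(n+1)\}$ random bits and at least $n$ gates. If $k=n$, it needs at least $(b-1)n$ gates.}

\medskip\noindent{\em Proof.} Fix the spins and couplings so that $\nu=3-e$ in every lane. Discard everything that does not lead to an output, and let $\rho$ random inputs and $g$ gates remain. Any $k$ outputs all equal $1$ with probability $t_e^k/2^{kb}$. This must be a multiple of $2^{-\rho}$, so $\rho\ge kb$.

The $n$ centered outputs and the constant function are nonzero and orthogonal on $\{0,1\}^\rho$, so $2^\rho\ge n+1$ (a standard argument, see \cite{abi}). No two outputs are equal or complementary, and none is constant or a fair bit, so $g\ge n$.

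Finally, the circuit is a graph with $\rho+g$ vertices, at most $2g$ edges and at most $n$ components. Hence $g\ge\rho-n$, which is at least $(b-1)n$ when $k=n$. $\Box$

\section{An overview of {\em Cardea}}

By Proposition 1, a circuit cannot combine full independence, zero error and constant cost per update. {\em Ianus} has the first two properties. {\em Cardea} has two sources, which achieve the other two pairs.

The {\em shuffle source} keeps full independence, so it applies to a single lattice.

\medskip\noindent{\bf Theorem 1.} {\em For every $A\ge2$ there are constants $\kappa$ and $n_0$ with the following property. For every probability law $\pi$ on $A$ letters and every $n\ge n_0$, there is a circuit with at most $\kappa n$ gates whose output is within total variation distance $2^{-n^{1/17}}$ of $n$ independent samples from $\pi$.}

\medskip
The probabilities may be arbitrary real numbers, and $\kappa$ does not depend on them. Take $A=5$ and update $n$ sites of one checkerboard color per cycle. The cost per update is constant, and a whole run of $t$ cycles is within distance $t\,2^{-n^{1/17}}$ of the ideal chain. For coins, the bound $O(\log(\lambda+\log n))$ of \cite{csu} becomes $O(1)$ for all batches with $n\ge\max\{n_0,\lambda^{17}\}$.

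The {\em polynomial source} keeps zero error. Call a family of flag vectors a {\em $k$-wise source} if each has the law (\ref{flags}) and any $k$ or fewer are independent.

\medskip\noindent{\bf Theorem 2.} {\em Fix $k\ge2$. For all $R$ and $b$ there is a circuit with $O(R+b)$ gates that takes the thresholds $t_e$ as inputs and produces a $k$-wise source with $R$ lanes from
\[
kb+O(\log R+\log^2b)
\]
random bits. The implied constants depend only on $k$.}

\medskip
For $R\ge b$ the number of gates per lane is constant, and the number of random bits per lane tends to zero as $R$ grows. By Proposition 1 both are of optimal order, and the coefficient of $b$ in the number of random bits cannot be lowered. The lanes of this source must belong to different replicas.

\medskip\noindent{\bf Corollary.} {\em Fix the couplings. Let $R$ replicas start independently and follow the same order of updates, and let each site update use a fresh $k$-wise source with one lane per replica. Then the complete histories of any $k$ replicas are distributed as $k$ independent $b$-bit Heat Bath chains. For $k=4$, estimators that are sums of functions of at most two histories have the same means and covariances as with $R$ independent replicas.}

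\medskip\noindent{\em Proof.} The flag vectors received by $k$ given replicas are independent within a step, by definition, and across steps, because the random bits are fresh. Each history is a function of its own flags and its own initial state. This proves the first claim. A product of two estimators is a sum of terms that involve at most four histories, and the second claim follows by linearity. $\Box$

\medskip
This covers the energy, the moments and histogram of the overlap, and the correlation function $C_4(r,t)$ of \cite{aging}, at all times and in or out of equilibrium. Four-replica estimators are covered in the same way by $k=8$. Nothing is claimed about moments that involve more than $k$ replicas.

Both sources start from known ideas.
\begin{itemize}
\item Drawing letter counts and then shuffling is standard (see \cite{watanabe}). Splitting a uniform law into pieces whose sizes are powers of two is the device of Elias's extractor \cite{elias}, which has a fast implementation \cite{ryabko}. Our step is to apply this construction repeatedly to the counts themselves, with block lengths for which the costs are summable.
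\item The polynomial source combines lazy comparison \cite{knuthyao} with random polynomials \cite{joffe}. Our step is to use {\em monic} polynomials to bound the number of undecided comparisons in the worst case. Lazy comparison then becomes a fixed circuit of linear size.
\end{itemize}

\section{{\em Cardea} circuits}

\subsection{The shuffle source}

We use two classical facts. A list of $h$ words can be sorted with $O(h\log^2h)$ compare-exchange elements \cite{batcher}. Division with remainder of $h$-bit integers has circuits with $h(\log h)^{O(1)}$ gates \cite{reif}.

The first lemma reduces $m$ samples to one sample from a larger alphabet, with no error.

\medskip\noindent{\bf Lemma 1.} {\em There is an absolute constant $c\ge2$ such that the following holds. Let $m\ge4$ be a power of two and $2\le A\le m$. There are an alphabet of size $A'$, with $\log A'\le3A\log m$, and a circuit with at most $m(\log m)^c$ gates that maps one letter of this alphabet, together with fair bits, to $m$ letters in $\{1,\dots,A\}$. For every law $\pi$ on $\{1,\dots,A\}$ there is a law $\pi'$ of the input letter for which the output consists of $m$ independent samples from $\pi$.}

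\medskip\noindent{\em Proof.} Let $m!=\sum_{h\in H}2^h$ be the binary expansion of $m!$. The input letter is a tuple $(N_1,\dots,N_A,h)$, written with $A(1+\log m)+2\log m\le3A\log m$ bits. Under $\pi'$, the counts $N_a$ are multinomial with parameters $m$ and $\pi$. The index $h\in H$ is independent of them and has probability $2^h/m!$.

The circuit has four stages.
\begin{enumerate}
\item Form $X=(m!\bmod2^h)+Y$, where $Y$ consists of $h$ fair bits. The intervals $[\,m!\bmod2^h,\ m!\bmod2^{h+1})$, $h\in H$, partition $[0,m!)$. So $X$ is uniform on $\{0,\dots,m!-1\}$.
\item Convert $X$ to mixed-radix digits $d_i\in\{1,\dots,i\}$, $i=1,\dots,m$.
\item Starting from an empty list, insert item $i$ at place $d_i$, for $i=1,\dots,m$. Let $\omega(i)$ be its final place. Stages 2 and 3 are bijections, so $\omega$ is a uniform permutation, independent of the counts.
\item At position $i$, output the letter $1+\#\{a:N_1+\dots+N_a<\omega(i)\}$.
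\end{enumerate}
The output has multinomial counts and, given the counts, is a uniform arrangement. This is the law of $m$ independent samples.

It remains to implement each stage with $m(\log m)^{O(1)}$ gates. Stage 1 masks and adds numbers of $O(m\log m)$ bits. In stage 2, divide by the product of the first half of the radices, and recurse on quotient and remainder. There are $\log m$ levels, each with operands of total length $O(m\log m)$.

For the other stages define the operation {\em rank}. Given two lists, it returns for each entry of the first the number of strictly smaller entries of the second. To compute it, sort the union, with entries of the first list preceding equal entries of the second. Keep a running count of entries of the second list, and sort back by original position. For lists of at most $m$ numbers of $O(\log m)$ bits, this costs $(\log m)^{O(1)}$ gates per entry. Stage 4 consists of $A$ additions and one rank operation.

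For stage 3, compute for each dyadic interval of items their places just after its last item is inserted. For the single item $i$ the answer is $d_i$. Now merge two halves, and let $q_1<q_2<\dots$ be the places of the items of the later half. These do not change. An item of the earlier half at place $x$ moves to the $x$-th place not among the $q_j$. Exactly $q_j-j$ such places precede $q_j$, so its new place is
\[
x+\#\{j:q_j-j<x\}.
\]
One rank operation finds the indices $j$, and a second finds these counts. There are $\log m$ levels of merging. Since $\log m\ge2$, constant factors can be absorbed in $c$. $\Box$

\medskip
The next lemma ends the recursion. It is the only source of error, and the only part of the circuit that depends on $\pi$.

\medskip\noindent{\bf Lemma 2.} {\em In Lemma 1 let $m=M$ and $A\le M^{1/4}$. Then $\pi'$ can be sampled with $O(M)$ gates, within total variation distance $O(M\,2^{-M^{1/8}})$. The constants are absolute.}

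\medskip\noindent{\em Proof.} Put $\lambda=\lceil M^{1/8}\rceil$. A fixed law on $S$ values of $O(\log M)$ bits can be sampled by a {\em table}, which compares $\lambda$ fair bits with the cumulative probabilities rounded to $\lambda$ bits. This takes $O(S\lambda)$ gates and has error at most $S2^{-\lambda}$.

For $h$, use a table with the $\lambda$ largest elements of $H$ (all of them, if there are fewer). The omitted elements have total probability less than $2^{1-\lambda}$.

Given $N_1,\dots,N_{a-1}$, the count $N_a$ is binomial with $M_a=M-\sum_{a'<a}N_{a'}$ trials. Its success probability is the constant $r_a=\pi_a/\sum_{a'\ge a}\pi_{a'}$, where $0/0$ is read as $0$. Take independent variables $B_{a,i}\sim{\rm Bin}(2^i,r_a)$ for $0\le i\le\log M$. Let $N_a$ be the sum of those $B_{a,i}$ for which bit $i$ of $M_a$ is set. This gives the multinomial law, with $O(A\log^2M)$ gates of arithmetic.

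By Hoeffding's inequality \cite{hoeffding}, $B_{a,i}$ is within $\sqrt{M\lambda}$ of its mean except with probability at most $2\exp(-2\lambda)$. So a table with $S=O(\sqrt{M\lambda})$ values suffices for it. The $A(1+\log M)$ tables cost
\[
O(M^{1/4}\log M\cdot M^{1/2}\lambda^{3/2})=O(M^{15/16}\log M)=O(M)
\]
gates. All the errors add up to $O(M2^{-\lambda})$. $\Box$

\medskip\noindent{\em Proof of Theorem 1.} Put $\delta=1/(2c)\le1/4$. Let $\phi(m)$ be the least power of two that is at least $(\log m)^c$. Choose $m_*\ge4$, depending only on $A$, such that every $m\ge m_*$ satisfies
\begin{equation}\label{large}
A\le m^\delta,\qquad \phi(m)\le\sqrt m,\qquad 3m^\delta\log m\le\delta\,(m/2)^{2\delta}.
\end{equation}
Let $M$ be the largest power of two not exceeding $\sqrt n$. For large $n$ we have $M\ge m_*$. Starting from $M$, apply $\phi$ for as long as the result is at least $m_*$. In increasing order, the numbers obtained satisfy
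\[
m_*\le m_1<\dots<m_\ell=M,\qquad m_j=\phi(m_{j+1}),\qquad \phi(m_1)<m_* .
\]

Put $A_1=A$ and $\pi_1=\pi$. Let $A_{j+1}$ and $\pi_{j+1}$ be given by Lemma 1 applied to $A_j$, $\pi_j$ and $m_j$. We claim that $A_j\le m_j^\delta$ for $j\le\ell$, so that the lemma does apply. For $j=1$ this is in (\ref{large}). If it holds for some $j<\ell$, then (\ref{large}) and $m_j<2(\log m_{j+1})^c$ give
\[
\log A_{j+1}\le3m_j^\delta\log m_j\le\delta\,(m_j/2)^{1/c}\le\delta\log m_{j+1}.
\]

In particular $A_\ell\le M^{1/4}$, and Lemma 2 supplies one letter with law close to $\pi_{\ell+1}$. Expand it by Lemma 1 into $m_\ell$ letters. Expand each of these, with separate fair bits, into $m_{\ell-1}$ letters, and so on. If the first letter had exactly the law $\pi_{\ell+1}$, the result would be $n'=m_1\cdots m_\ell$ independent samples from $\pi$. The error is therefore at most that of Lemma 2.

The expansions with block length $m_j$ output $n'/(m_1\cdots m_{j-1})$ letters, at a cost of at most $(\log m_j)^c$ gates each. This cost is less than $m_*$ for $j=1$ and at most $m_{j-1}$ for $j\ge2$. The total number of gates is at most
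\[
m_*n'+\sum_{j=2}^{\ell}\frac{n'}{m_1\cdots m_{j-2}}+O(M)\le(m_*+2)\,n'+O(M)=O(n').
\]

By (\ref{large}), $M\le n'\le M^{1+1/2+1/4+\cdots}\le n$. Take $\lceil n/n'\rceil\le2n/n'$ independent copies of the circuit and keep $n$ outputs. The size is $O(n)$ and the error is $O(n\,2^{-M^{1/8}})$. Since $M>\sqrt n/2$, the error is below $2^{-n^{1/17}}$ for large $n$. $\Box$

\subsection{The polynomial source}

We identify the field $\mathbb F_{2^r}$ with the $r$-bit integers through a basis. Constants in this subsection depend only on $k$. The first lemma is the standard polynomial construction, with a gate count.

\medskip\noindent{\bf Lemma 3.} {\em From at most $k(w+r)$ fair bits, a circuit with $O(2^rw)$ gates produces $2^r$ uniform $w$-bit words, any $k$ of which are independent.}

\medskip\noindent{\em Proof.} The case $r=0$ is trivial. Otherwise take $\lceil w/r\rceil$ independent uniform polynomials of degree less than $k$ over $\mathbb F_{2^r}$. Word number $x$ consists of the first $w$ bits of their values at $x$. Uniformity and independence follow from interpolation.

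Each of the $w$ bits is a multilinear polynomial over $\mathbb F_2$, of degree less than $k$, in the bits of $x$. It has at most $(r+1)^{k-1}$ coefficients, each a sum of at most $kr$ random bits. Computing them takes $O(2^r)$ gates. To evaluate a polynomial of degree at most $d$ at all $2^r$ points, write it as $g_0+x_rg_1$ and evaluate $g_0$ and $g_1$ recursively. The number of gates obeys
\begin{equation}\label{rec}
G(d,r)=G(d,r-1)+G(d-1,r-1)+2^{r-1},\qquad G(0,r)=G(d,0)=0 .
\end{equation}
Induction gives $G(d,r)\le d\,2^r$. $\Box$

\medskip
We also need to hand out a short list of bits to marked lanes.

\medskip\noindent{\bf Lemma 4.} {\em Let $m$ lanes carry marks $z_1,\dots,z_m\in\{0,1\}$, at most $K$ of which equal $1$, and let $v_0,\dots,v_{K-1}$ be bits. A circuit with $\binom K2+(2K-1)m$ gates delivers $v_j$ to the $(j+1)$-th marked lane and $0$ to every unmarked lane.}

\medskip\noindent{\em Proof.} Put $\Delta v_j=v_j\oplus v_{j+1}$. The differences $w_i=\Delta^iv_0$, $0\le i<K$, take $\binom K2$ gates. Pass the vector $w$ along the lanes. A lane with mark $z$ outputs $z\wedge w_0$. It then replaces $w_i$ by $w_i\oplus(z\wedge w_{i+1})$, simultaneously for all $i\le K-2$. Since $\Delta^iv_{j+1}=\Delta^iv_j\oplus\Delta^{i+1}v_j$, after $j$ marked lanes we have $w_i=\Delta^iv_j$ for $i\le K-1-j$. In particular $w_0=v_j$. $\Box$

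\medskip
We now describe one {\em level} of the source. Let $m=2^s\ge k$ with $s\le b$. Split each threshold into a leading digit and a remainder,
\[
t_e=2^{b-s}\tau_e+t'_e,\qquad 0\le t'_e<2^{b-s}.
\]
Let $D$ be a set of digits that contains $\tau_e$ whenever $t'_e\ne0$, and let $K\ge k|D|$. Divide the lanes into {\em blocks} of $m$, and label the lanes of a block by $x\in\mathbb F_m$. Each block receives
\begin{itemize}
\item a monic polynomial $f(x)=x^k+a_{k-1}x^{k-1}+\dots+a_0$ over $\mathbb F_m$;
\item $K$ {\em slots}, each holding a flag vector for the $(b-s)$-bit thresholds $t'_e$.
\end{itemize}
Mark lane $x$ if $f(x)\in D$. For each $\tau$, the polynomial $f-\tau$ is monic of degree $k$ and has at most $k$ roots. So at most $K$ lanes of a block are marked, whatever the coefficients. Use Lemma 4 to give each marked lane the vector $C'$ of a different slot, and $C'=0$ to the others. Lane $x$ outputs
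\begin{equation}\label{level}
C_e=[f(x)<\tau_e]\ \vee\ \bigl([f(x)=\tau_e]\wedge C'_e\bigr).
\end{equation}

\medskip\noindent{\bf Lemma 5.} {\em Suppose that the coefficient vectors of the blocks are uniform and $k$-wise independent. Suppose that the slots of all blocks form a $k$-wise source for the $t'_e$, independent of the polynomials. Then the outputs (\ref{level}) form a $k$-wise source for the $t_e$.}

\medskip\noindent{\em Proof.} Choose at most $k$ lanes. They lie in at most $k$ blocks, whose polynomials are independent. Within a block, the values of $f(x)-x^k$ at $k$ or fewer points are independent and uniform. Hence the digits $f(x)$ of the chosen lanes are independent and uniform.

Condition on all the polynomials. The chosen lanes that are marked now read fixed and distinct slots. Their vectors are therefore distributed as $C'_e=[V<t'_e]$, with an independent uniform $(b-s)$-bit word $V$ for each lane.

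Give an independent word $V$ to each chosen unmarked lane as well. Replacing its $C'_e=0$ by $[V<t'_e]$ does not change (\ref{level}), because in such a lane $f(x)=\tau_e$ implies $t'_e=0$. So the chosen outputs have the conditional law of
\[
C_e=[\,2^{b-s}f(x)+V<t_e\,].
\]
Remove the conditioning. The numbers $2^{b-s}f(x)+V$ are then independent uniform $b$-bit words. $\Box$

\medskip\noindent{\em Proof of Theorem 2.} Let $K$ be the least power of two that is at least $4k$, and put $m=2K=2^s$. At every level take $D$ to be the set of the four current leading digits. A level then costs $O(1)$ gates per lane and has half as many slots as lanes. Round $R$ up to a power of two that is at least $m$, and put
\[
\ell=\min\{\lceil\log b\rceil,\ \log(R/K),\ \lfloor b/s\rfloor\}.
\]
Stack $\ell$ levels, so that the slots of each are the lanes of the next. Together they cost $O(R)$ gates.

There remain $R/2^\ell$ slots. Fill them by comparing the remaining parts of the thresholds with $(b-\ell s)$-bit words from Lemma 3. This uses at most $k(b+\log R)$ random bits and $O((b-\ell s)R/2^\ell)$ gates. For the three possible values of $\ell$, the gate count is $O(R)$, $O(b)$ and $O(R)$ respectively.

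We must still supply the polynomials. Arrange the circuit in {\em groups} of $K2^\ell$ lanes, each with its own $2^{\ell-i}$ blocks at level $i$. Within a group, generate the coefficient vectors of each level by a separate application of Lemma 3. This costs $O(2^\ell)$ gates per group and needs a group seed of at most
\[
\sum_{i=1}^{\ell}k(ks+\ell-i)=O(\ell^2)
\]
bits. Generate the group seeds by one more application of Lemma 3, with new random bits. This takes $O(\ell^2+\log R)$ bits and $O(\ell^2R/2^\ell)=O(R)$ gates. The totals are as claimed.

Suppose first that the group seeds were fully independent. Then the levels would be independent of each other, and the coefficient vectors of each level would be $k$-wise independent. Lemma 5, applied from level $\ell$ back to level $1$, would give a $k$-wise source. But the outputs of any $k$ lanes depend only on the final words and on at most $k$ group seeds. These have the same joint law in the actual circuit, which is therefore a $k$-wise source too. $\Box$

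\section{Performance estimates for {\em Cardea}}

The constants in Theorem 1 are far too large for a present device. Those of the polynomial source are small, and we now count them for $k=4$, $b=32$ and hard-wired thresholds.

Assume $T<4/\ln31\simeq1.165$. This includes the critical point $T_c\simeq1.102$ \cite{tc} and the whole spin-glass phase. Then $t_0=2^{31}$ and $t_1,t_2,t_3<2^{27}$. We use a single level with $m=32$, $D=\{0\}$ and $K=4$. The flag $C_0$ is the negated top bit of $f(x)$. The other three flags are the bits delivered by Lemma 4.

The basic module evaluates a cubic at all points of $\mathbb F_{2^r}=\mathbb F_2[\theta]$. With $x=\sum_{i=0}^{r-1}x_i\theta^i$, the cubic $\sum_ja_jx^j$ equals
\[
a_0+\sum_ix_i\,(a_1\theta^i+a_2\theta^{2i}+a_3\theta^{3i})+\sum_{i<j}x_ix_j\,(a_3\theta^{2i+j}+a_3\theta^{i+2j}).
\]
We take $\theta^5=\theta^2+1$ for $r=5$ and $\theta^7=\theta+1$ for $r=7$, so multiplication by $\theta$ costs one gate. All the products above then cost $6(r-1)$ gates, and the sums in parentheses cost $2r^2+r\binom r2$. By (\ref{rec}), evaluation costs $r\,G(2,r)=r(2^{r+1}-r-2)$. The module has $409$ gates for $r=5$ and $2010$ for $r=7$. Adding $x^4$, which is a constant in each lane, needs only negations.

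One block of $32$ lanes contains:
\begin{itemize}
\item the digits $f(x)$: $409$ gates;
\item the marks $[f(x)=0]$: $32\times4=128$ gates;
\item four slots, each with three comparisons of a $27$-bit word against a constant (at most $26$ gates each) and one gate to encode the nested flags as $(y,y')=(C'_2,\,C'_1\oplus C'_3)$: $316$ gates;
\item Lemma 4 for the two bits $y$ and $y'$: $2\,(6+7\times32)=460$ gates;
\item the decoding $C_1=y\vee y'$, $C_2=y$, $C_3=y\wedge\neg y'$: $64$ gates;
\item rule (\ref{rule}): $32\times35=1120$ gates.
\end{itemize}
The sum is $2497$ gates.

For $R=32$ we feed one block directly with $20+4\times27=128$ random bits. This equals the lower bound $kb$ of Proposition 1.

For $R=1024$ we use $32$ blocks. Four modules with $r=5$ supply their coefficients, and four with $r=7$ supply the $128$ words of the slots. The engine has $32\times2497+4\times409+4\times2010=89580$ gates and reads $80+112=192$ random bits.

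For comparison we optimize the direct engine for the same temperatures. A lane tests whether the five leading bits of $U$ vanish ($4$ gates), makes three comparisons and masks them ($81$ gates), and applies (\ref{rule}) ($35$ gates). We charge every design for the Parisi--Rapuano generator \cite{pr} used in the Janus machines. It needs one addition and one exclusive-or per $32$-bit word, or $154+32=186$ gates with a ripple-carry adder. Table \ref{tab} collects the results.

\begin{table}
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Engine & Random bits & Gates & Gates with generator\\ \hline
Direct & $32$ & $120$ & $306$\\
Any exact, fully independent & $\ge32$ & $\ge31$ & $\ge217$\\
{\em Cardea}, $R=32$ & $4$ & $78.0$ & $101.3$\\
{\em Cardea}, $R=1024$ & $3/16$ & $87.5$ & $88.6$\\ \hline
\end{tabular}
\caption{Cost of one Heat Bath update at $b=32$. The second row is Proposition 1, for an odd threshold, with the generator as a separate module. Registers and memories are not counted.}
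\label{tab}
\end{center}
\end{table}

The two engines are smaller than the direct one by factors of $3.0$ and $3.5$, and they use fewer random bits by factors of $8$ and $170$. With this generator they are also less than half the size of any exact, fully independent engine. A cheaper generator would reduce the gain over the direct engine, down to a factor of $1.5$ for $R=32$ if random bits were free.

To turn these counts into times, {\em assume} that the occupied area is proportional to the number of gates and that the clock is unchanged. The source does not read the spins, so it can be pipelined to any depth. What follows is an estimate under this assumption, since gates do not map uniformly onto FPGA cells.

The $128$ direct engines of an {\em Ianus} chip amount to $39168$ gates. Twelve blocks with $R=32$, generators included, take $38892$ gates and perform $384$ updates per cycle. With $16$ chips and a $5$ ns clock, the time per update is
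\begin{equation}
\frac{5\ {\rm ns}}{16\times384}\simeq0.81\ {\rm ps}.
\end{equation}
This is below the Heat Bath and Demon estimates of \cite{ianus}, and below its goal of $1$ ps. With the same $16\times16\times64$ sublattice, a chip stores $35$ bits per site, or $0.57$ Mbit. The bandwidth rises from $32$ to $96$ bits per cycle, which is within the $128$ assumed in \cite{ianus} for the Demon algorithm.

The same scaling takes a Janus II chip from $2.5$ ps to about $0.83$ ps. Thirty-two replicas of a $64^3$ lattice occupy $9.2$ of its roughly $32$ Mbit. The number of bits read per update falls from $13+96$ \cite{janus2} to at most $13+12$, so the read traffic per cycle decreases. These are gains in total throughput, which is shared among the replicas.

\section{Conclusions}

The precision of the transition probabilities need not enter the cost of a Heat Bath update. A circuit with a constant number of gates per spin can provide full independence with a very small error, or $k$-wise independence with no error, and it cannot provide both full independence and zero error. The proofs use only that the rule has a fixed number of thresholds. They therefore apply also to Metropolis dynamics and to Potts models with discrete couplings on graphs of bounded degree.

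The improvement is proved in the circuit model, and we claim no wall-clock record over present FPGA or GPU codes. The gain at practical sizes needs many replicas, while for a single lattice it is only asymptotic. The natural next steps are to synthesize the polynomial source and to find a shuffle source with small constants.

\end{document}
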